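\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\KK}{\mathbf K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mbar}{\overline M}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cov}{\mathrm{cov}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sp}{Sp}
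\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{On Fano Varieties of Arbitrary Mukai Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
The Mukai defect $\dim X-\rho_X(\iota_X-1)$ of a smooth complex Fano variety
is nonnegative, and the varieties of defect zero and one have recently been
classified. We prove that a finite classification exists in every defect.
Once the pseudoindex $\iota$ and the defect are fixed, every such variety, of
any dimension, is the product of a power of $\PP^{\iota-1}$ and a member of
one of finitely many deformation families. The main step shows that covering
families of degree $\iota$ span all but a bounded number of numerical
directions. Bogomolov's inequality then splits off almost all of them.
\end{abstract}

\section{Introduction}

In this paper $X$ denotes a smooth connected complex Fano variety of dimension
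$n>0$, with Picard number $\rho_X$ and pseudoindex
\[
 \iota_X=\min\{-K_X\cdot C:\ C\subset X\text{ a rational curve}\}.
\]
Mukai \cite{Mukai} conjectured a bound for $\rho_X$ in terms of $n$ and the
Fano index. After the work of Wi\'sniewski \cite{Wis}, the conjecture was
restated for the pseudoindex by Bonavero--Casagrande--Debarre--Druel
\cite{BCDD}. It was verified in low dimensions, for large pseudoindex and for
toric varieties \cite{BCDD,ACO,NO,Casagrande}, and is now a theorem of OpenAI.

\begin{theorem}[{\cite[Theorem 1.1]{OpenAI}}]\label{thm:GM}
The \emph{Mukai defect} $\delta_X=n-\rho_X(\iota_X-1)$ is nonnegative, and it
vanishes exactly when $X\simeq(\PP^{\iota_X-1})^{\rho_X}$.
\end{theorem}

The next case was the subject of a conjecture of Fujita \cite{Fujita}, proved
by Li \cite{Li}. A variety of pseudoindex $k\geq2$ and defect one is the
product of a power of $\PP^{k-1}$ with one of
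\[
 \PP^k,\qquad Q^k,\qquad
 \PP_{\PP^k}\bigl(\OO^{\oplus(k-1)}\oplus\OO(1)\bigr),\qquad
 \PP_{\PP^k}(T_{\PP^k}),
\]
where $Q^k$ is the smooth quadric. In both results the dimension is arbitrary,
but the list becomes finite once the factors $\PP^{k-1}$ are removed. We show
that this holds for every value of the defect.

\begin{theorem}\label{thm:main}
For all integers $k\geq2$ and $\delta\geq0$ there is an integer
$n_0(k,\delta)$ with the following property. If $\iota_X\geq k$ and
$\rho_X(k-1)\geq n-\delta$, then
\[
 X\simeq Y\times(\PP^{k-1})^m
\]
for some $m\geq0$, where $Y$ is a point or a smooth Fano variety of dimension
at most $n_0(k,\delta)$.
\end{theorem}

One may take for $k$ either the pseudoindex or the Fano index. Since smooth
Fano varieties of a given dimension form a bounded family \cite{KMM}, we obtain
the following.

\begin{corollary}\label{cor:finite}
The smooth Fano varieties of given pseudoindex $k\geq2$ and given Mukai defect
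that have no direct factor $\PP^{k-1}$ fall into finitely many deformation
types.
\end{corollary}

In pseudoindex one the defect equals the dimension, so the corollary is the
counterpart in higher pseudoindex of the boundedness theorem of \cite{KMM}.
The $\delta$th power of $\PP(T_{\PP^k})$ shows that
$n_0(k,\delta)\geq\delta(2k-1)$. Our proof is by contradiction. It gives
neither an explicit value of $n_0$ nor the lists themselves.

Two results of a similar shape concern other invariants. Assarf and Nill
\cite{AN} showed that smooth toric Fano varieties with $2n-\rho_X$ bounded
split off del Pezzo surfaces when $n$ is large. Watanabe \cite{Watanabe}
classified klt Fano varieties of nef complexity less than two.

Li's proof uses the fact that in defect one the relevant curves have degree
less than $2\iota_X$ and cannot break. In general one has to deal with curves
that break, possibly in a number of ways that grows with $n$. We keep one idea
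of \cite{OpenAI,Li}, namely that a nonzero two-point operator produces actual
curves. We then smooth long chains of minimal curves and study all their
degenerations, one boundary divisor at a time, in the spirit of \cite{JLR}.

Section~\ref{sec:operators} bounds the dimension of a subvariety in terms of
its curve classes. Section~\ref{sec:curves} produces the covering families,
and Section~\ref{sec:splitting} proves Theorem~\ref{thm:main}.

\section{Curve correspondences and subvarieties}\label{sec:operators}

From now on $k=\iota_X\geq2$ and $\delta=\delta_X$. We write $N^1$ and $N_1$
for the rational spaces of divisor and curve classes on $X$, and
$d_\beta=-K_X\cdot\beta$. Varieties are irreducible, and subvarieties are
closed. We write $D\perp W$ if $D\in N^1$ vanishes on $W\subset N_1$.

\subsection{The two-point operators}

Let $H$ be the even cohomology of $X$ with complex coefficients. For a nonzero
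effective integral class $\beta$, the genus-zero two-point invariants define
an endomorphism of $H$ by $(S_\beta a,b)=\langle a,b\rangle_\beta$. It lowers
codimension by $d_\beta-1\geq1$. For a subvariety $Y$, the class $S_\beta[Y]$
is represented by a cycle of dimension $\dim Y+d_\beta-1$ supported on
$\ev_2(\ev_1^{-1}Y)$, where $\ev_i\colon\Mbar_{0,2}(X,\beta)\to X$ are the
evaluations.

Let $\Lambda$ be the ring of formal series $\sum c_\beta q^\beta$ over the
integral classes of the Mori cone, and $\KK$ its field of fractions. This field
contains the group algebra $R$ of the lattice of curve classes. Put
$\theta_Dq^\beta=(D\cdot\beta)q^\beta$. The quantum connection on $H\otimes R$
is given by the commuting operators
\[
 \nabla_D=\theta_D+D\cup{}+\sum_\beta(D\cdot\beta)q^\beta S_\beta .
\]
Comparing coefficients in $[\nabla_D,\nabla_{D'}]=0$, we find
\begin{equation}\label{eq:comm}
 [D\cup{},S_\beta]\in\sum_{\beta'+\beta''=\beta}\CC\,S_{\beta'}S_{\beta''}
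 \qquad\text{if }D\cdot\beta=0 .
\end{equation}
The fundamental solution \cite{Givental} is an automorphism $\Phi$ of
$H\otimes\Lambda$ with constant term the identity such that
$\nabla_D\Phi=\Phi(\theta_D+D\cup{})$, and
\begin{equation}\label{eq:period}
 (1,\Phi(\pt))=1+\sum_\beta\pm\langle\psi^{d_\beta-2}\pt\rangle_\beta\,q^\beta.
\end{equation}

\subsection{The external input}

We need the following positivity result; see also \cite[Theorem 1.3]{Wu}.

\begin{theorem}[{\cite[Proposition 3.1 and Lemma 3.3]{OpenAI}}]\label{thm:pos}
If $\beta$ is the class of a nonconstant free map $\PP^1\to X$, then
$\langle\psi^{d_\beta-2}\pt\rangle_\beta>0$. These classes are Zariski dense
in $N_1\otimes\CC$.
\end{theorem}

Call an element of an $R$-module with flat connection \emph{degenerate} if it
is killed by a product of operators $\nabla_D+c$ with $0\neq D\in N^1$ and
$c\in\CC$. The degenerate elements form an $R$-submodule stable under $\nabla$.

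\begin{lemma}\label{lem:nondeg}
The class of a subvariety $Y\subset X$ is not degenerate in $H\otimes R$.
\end{lemma}

\begin{proof}
Let $\cN\subset H\otimes R$ be the module of degenerate elements. It is a
vector bundle with flat connection on the torus $\operatorname{Spec}R$. Each
of its simple subquotients contains an eigenvector of some $\nabla_D$, and is
therefore graded by the eigenvalues of $\nabla_D$. The same is then true of the
dual subquotient. Hence every element of $\cN^\vee$ is degenerate.

The subspace $\Phi^{-1}(\cN\otimes\KK)$ is stable under all
$\theta_D+D\cup{}$. Write its Pl\"ucker vector in a basis in which the
operators induced by cup product with divisors are strictly triangular, and
scale its first nonzero coordinate to $1$. This vector is horizontal. Its
coordinates are killed by powers of all $\theta_D$, so they are constant, as
one sees by expanding them with respect to a monomial order. Thus
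$\Phi^{-1}(\cN\otimes\KK)=U\otimes\KK$ for a subspace $U\subset H$ stable
under cup product with divisors.

Suppose that $[Y]\in\cN$. The constant term of $\Phi^{-1}[Y]$ is $[Y]$, so
$[Y]\in U$, and hence $\pt\in U$. The horizontal section $\Phi(\pt)$ therefore
lies in $\cN\otimes\KK$. Evaluation on it is a map $\cN^\vee\to\KK$ compatible
with the connections, so the series \eqref{eq:period} is degenerate. Its
coefficients then vanish outside finitely many affine hyperplanes, contrary to
Theorem~\ref{thm:pos}.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $Y\subset X$ be a subvariety, and let $W\subset N_1$ be a subspace
containing the classes of all curves in $Y$.
\begin{enumerate}
\item We have $\dim Y\leq(k-1)\dim W+\delta$.
\item If $W\neq N_1$ and $\dim Y\geq(k-1)\dim W$, then $S_\alpha[Y]\neq0$ for
some $\alpha$ with $d_\alpha\leq k+\delta$.
\end{enumerate}
\end{proposition}

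\begin{proof}
Consider the words $w=S_{\alpha_m}\cdots S_{\alpha_1}$ such that $w[Y]$ is not
degenerate. There are finitely many, and the empty word is one of them. Choose
one with $\sum d_{\alpha_i}$ maximal and, subject to this, with $m$ maximal.
Suppose that $D\neq0$ vanishes on $W$ and on all $\alpha_i$. Then
$D\cup[Y]=0$. By \eqref{eq:comm}, $\nabla_D(w[Y])$ is an $R$-linear
combination of elements $w'[Y]$, where $w'$ has larger degree, or the same
degree and more letters. So $\nabla_D(w[Y])$ is degenerate, and so is $w[Y]$,
a contradiction. Hence $m\geq\rho_X-\dim W$. Both assertions now follow from
$\sum(d_{\alpha_i}-1)\leq n-\dim Y$.
\end{proof}

\section{From correspondences to covering families}\label{sec:curves}

A \emph{line} will mean a rational curve of anticanonical degree $k$. Families
of lines are unsplit. Let $W_\cov\subset N_1$ be the span of the classes of
covering families of lines. This section proves the following.

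\begin{theorem}\label{thm:cov}
The number $\rho_X-\dim W_\cov$ is bounded in terms of $k$ and $\delta$.
\end{theorem}

Assuming the contrary, we choose an extremal subvariety $Z\subset X$ and attach
long chains of independent lines to it. The total class of such a chain has
nonnegative coordinates in a distinguished basis
(Proposition~\ref{prop:basis}), and boundedly many of them are nonzero
(Proposition~\ref{prop:support}). This turns out to be impossible for a chain
that returns to $Z$.

\subsection{Spans and leaves}

Let $x,y\colon\Gamma\to X$ be morphisms from a projective variety. Their
\emph{span} $\Sp(x,y)\subset N_1$ is the annihilator of the space of all $D$
with $x^*D\sim_\QQ y^*D$ on the normalization of $\Gamma$. It is unchanged by
surjective base change, it can only decrease on subvarieties, and
$\Sp(z,y)\subset\Sp(z,x)+\Sp(x,y)$. Every curve $C\subset\Gamma$ satisfies
$y_*C-x_*C\in\Sp(x,y)$. In particular,
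\begin{equation}\label{eq:finite}
 \text{if }\Sp(z,x)\cap\Sp(x,y)=0,\text{ then $x$ has finite image on each
 fiber of }(z,y).
\end{equation}
A \emph{correspondence} is a subvariety $K\subset X\times X$, and
$\Sp K=\Sp(\pr_1,\pr_2)$. Its \emph{forward} and \emph{backward fibers} are
the components of general fibers of $K\to\pr_1K$ and $K\to\pr_2K$, viewed in
$X$. By Proposition~\ref{prop:sub}, all fibers of either projection have
dimension at most $(k-1)\dim\Sp K+\delta$.

The nodes that separate the two markings of a stable map cut it into
\emph{pieces}. The class of the union of the first $j\geq1$ pieces is called a
\emph{partial sum}. On $\Mbar_{0,2}(X,\beta)$, the maps with a given partial
sum $\beta'\neq\beta$ form the zero locus $\partial_{\beta'}$ of a section of
a $\QQ$-line bundle. The relation of Lee and Pandharipande
\cite[Theorem 1]{LP}, applied to a basis of very ample divisors, gives
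\begin{equation}\label{eq:LP}
 \ev_2^*D-\ev_1^*D\sim_\QQ\Delta_D:=\sum_{\beta'}(D\cdot\beta')\,\partial_{\beta'}
 \qquad\text{if }D\cdot\beta=0 .
\end{equation}
For an irreducible component of the space of lines of class $\gamma$, the
pairs of points on a common member form a \emph{line correspondence} $V$. By
\eqref{eq:LP} we have $\Sp V\subset\QQ\gamma$, and bend-and-break gives
$\dim V\geq n+k-1$.

Let $Z\subset X$ be a subvariety. A \emph{$W$-family} on $Z$ is an irreducible
family of subvarieties covering $Z$, such that the closure of the set of pairs
of points on a common general member has span in $W$. If $\Sp K\subset W$,
then the forward fibers of $K$ form a $W$-family on $\pr_2K$, and the backward
fibers form one on $\pr_1K$. The next lemma is a variant of the usual quotient
construction \cite{Campana}, \cite[IV.4]{Kollar}.

\begin{lemma}\label{lem:leaves}
There is a $W$-family on $Z$ with a unique member through a general point, such
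that the general member of any $W$-family lies in one of its members. Call its
general members the \emph{$W$-leaves} of $Z$, and let $e_Z(W)$ be their
dimension. Then $e_Z(W)\leq(k-1)\dim W+\delta$, and
\begin{equation}\label{eq:super}
 e_Z(W+W')+e_Z(W\cap W')\geq e_Z(W)+e_Z(W').
\end{equation}
\end{lemma}

\begin{proof}
Take a $W$-family whose members have maximal dimension. Let $Y$ be a general
member through a general point $z$, and $Y'$ a general member through $z$ of
any $W$-family. Move $z$ in $Y$ and deform $Y'$ with it. The varieties swept
out in this way form a $W$-family, so $Y'\subset Y$ by maximality. This also
gives uniqueness, and the leaves are the general fibers of a rational map
$q_W$. The bound follows from Proposition~\ref{prop:sub}. The components of
general fibers of $(q_W,q_{W'})$ form a $(W\cap W')$-family, and both kinds of
leaves lie in $(W+W')$-leaves. Comparing tangent spaces at a general point
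gives \eqref{eq:super}.
\end{proof}

\subsection{An extremal correspondence}

Suppose that Theorem~\ref{thm:cov} fails. Then there is a sequence of varieties
$X_i$ with the same $k$ and $\delta$ for which $\rho_{X_i}-\dim W_\cov$ tends
to infinity. Consider all sequences of subvarieties $Z_i\subset X_i$ and
subspaces $W_i\supset W_\cov$, defined along some subsequence, for which
\[
 \codim Z_i,\qquad\dim W_i/W_\cov,\qquad\eta=e_{Z_i}(W_i)-(k-1)\dim W_i
\]
are independent of $i$. We always have $\eta\leq\delta$, and the pairs
$(X_i,W_\cov)$ have $\eta\geq0$ by \eqref{eq:super}. Choose a sequence with the
largest $\eta$ and, subject to this, the smallest codimension $c$. We pass to
it, drop the subscript $i$, and call the pair $(Z,W_0)$.

\emph{For the rest of this section, ``bounded'' means bounded independently of
$i$, and all statements are made for sufficiently large $i$.} The stable maps
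considered have bounded degree, and the subspaces $W\supset W_0$ considered
have bounded $r(W):=\dim W/W_0$. In particular $W\neq N_1$. Put
\[
 \ell(W)=e_Z(W_0)+(k-1)r(W)\geq(k-1)\dim W .
\]
By our choice, every subvariety $Z'$ of bounded codimension satisfies
\begin{equation}\label{eq:choice}
 e_{Z'}(W)\leq\ell(W),\quad\text{with equality only if }\codim Z'\geq c.
\end{equation}
We call $W$ \emph{tight} if $e_Z(W)=\ell(W)$. By \eqref{eq:super}, sums and
intersections of tight subspaces are tight. Leaves are leaves of $Z$ unless we
say otherwise. Let $K_0\subset Z\times Z$ be the closure of the set of pairs of
points on a common $W_0$-leaf.

\begin{lemma}\label{lem:max}
Let $K$ be a correspondence with $\pr_1K\subset Z$, and let
$W\supset W_0+\Sp K$.
\begin{enumerate}
\item If $\pr_1K$ has bounded codimension, the forward fibers of $K$ have
dimension at most $\ell(W)$.
\item We have $\dim K\leq\dim K_0+(k-1)r(W)$. If equality holds, then
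$W=W_0+\Sp K$ is tight, and the backward fibers of $K$ are the $W$-leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
All fibers of $K$ have dimension at most $\ell(W)+\delta$. In (i), suppose that
the forward fibers have dimension at least $\ell(W)$. Then $\pr_2K$ has bounded
codimension. By \eqref{eq:choice} their dimension is exactly $\ell(W)$, and
$\dim\pr_2K\leq\dim Z$. In (ii), the stated bound equals $\dim Z+\ell(W)$. If
$\dim K$ is at least this number, then $\pr_1K$ has bounded codimension. By
the above, $\pr_1K=Z$, equality holds, and the backward fibers have dimension
at least $\ell(W)$. The inequality applied to $W_0+\Sp K$ gives the remaining
assertion.
\end{proof}

\subsection{Degenerations to chains}

Put $\cM(\beta)=K_0\times_X\Mbar_{0,2}(X,\beta)$. A point consists of a pair
$(z,x_0)\in K_0$ and a stable map from $x_0$ to a point $y$. Every component
has dimension at least $\dim K_0+d_\beta-1$. A \emph{family} is a subvariety
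$N\subset\cM(\beta)$. We denote by $K(N)$ its image under $(z,y)$, by $p(N)$
the number of pieces of its general member, and by $W(N)$ the span of $W_0$
and the partial sums of that member.

Let $D\perp W(N)$. A subfamily $N'\subset N$ is a \emph{$D$-degeneration} if
$D\not\perp W(N')$ and $\dim K(N')\geq\dim K(N)-1$.

\begin{lemma}\label{lem:degen}
Let $D\perp W(N)$, and let $\Gamma\to K(N)$ be a morphism from a projective
variety. Either $\Gamma$ maps into $K(N')$ for some $D$-degeneration $N'$, or,
on a finite normal cover of $\Gamma$, the class $y^*D-z^*D$ is $\QQ$-linearly
equivalent to a combination of prime divisors each of which maps into such a
$K(N')$. The same holds with the diagonal and $0$ in place of $K_0$ and $W_0$.
\end{lemma}

\begin{proof}
On the normalization $\widetilde N$ of $N$, the expression $\Delta_D$ is an
actual divisor, and $\Delta_D\sim_\QQ y^*D-z^*D$. If one of its components
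dominates $K(N)$, the first alternative holds. Otherwise let
$\widetilde N\to\overline K\to K(N)$ be the Stein factorization. The rational
section defining a multiple of $\Delta_D$ is constant on the general fiber over
$\overline K$. So $\Delta_D$ is the pullback of a $\QQ$-Cartier divisor
$\overline\Delta\sim_\QQ y^*D-z^*D$ on $\overline K$. Each component of
$\overline\Delta$ is the image of a component of $\Delta_D$, which gives a
$D$-degeneration. Lift $\Gamma$ to $\overline K$ after a finite cover. Either
the lift lies in the support of $\overline\Delta$, or we pull
$\overline\Delta$ back.
\end{proof}

If $D$ does not vanish on $\Sp(z,y)$, computed on $\Gamma$, we may thus replace
$N$ by a $D$-degeneration and $\Gamma$ by a subvariety of codimension at most
one. We call this \emph{degenerating} the pair $(N,\Gamma)$. Each step
increases $p(N)$, so after finitely many steps the span on $\Gamma$ lies in
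$W(N)$.

A family $N\subset\cM(\beta)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
 \dim K(N)+p(N)\geq\dim K_0+d_\beta .
\end{equation}
Degenerations of admissible families are admissible. A \emph{path} of length
$t$ is an admissible family $\pi$ with $p(\pi)=t$ and
$\Sp K(\pi)\subset W(\pi)$.

\begin{lemma}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item Every admissible family contains a path and satisfies \eqref{eq:adm} with
equality.
\item The general member of a path $\pi$ of length $t$ is a chain of $t$ lines
joining points $x_0,x_1,\dots,x_t=y$, with $x_{s-1}\neq x_s$, whose classes
$\gamma_1,\dots,\gamma_t$ are independent modulo $W_0$. Moreover
$\dim\pi=\dim K(\pi)=\dim K_0+(k-1)t$. Conversely, every point of $\cM(\beta)$
given by such a chain lies in a path.
\item There are paths of every length.
\end{enumerate}
\end{lemma}

\begin{proof}
For a path, Lemma~\ref{lem:max} gives
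$d_\beta-t\leq(k-1)r(W(\pi))\leq(k-1)t$, while $d_\beta\geq kt$. So all these
inequalities, and \eqref{eq:adm}, are equalities. If $x_{s-1}=x_s$ identically,
we could omit $\gamma_s$ from the span, contrary to the same lemma. Degenerating
$(N,K(N))$ leads to a path and never decreases the left side of
\eqref{eq:adm}. This proves (i). By \eqref{eq:finite} and bend-and-break, only
finitely many chains as in (ii) have given classes and given $(z,y)$. Every
component of the space of such chains has dimension at least $\dim K_0+(k-1)t$,
so its closure is a path. This proves (ii).

Let $Y$ be a forward fiber of $K(\pi)$, or of $K_0$ if $t=0$. By
Proposition~\ref{prop:sub}, there is a class $\alpha$ with
$d_\alpha\leq k+\delta$ such that the stable maps of class $\alpha$ meeting $Y$
sweep out a set of dimension at least $\dim Y+d_\alpha-1$. Attaching them to
the members of $\pi$ gives an admissible family with more than $t$ pieces,
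hence a longer path. Truncation and (ii) now give (iii).
\end{proof}

For a path we write $\beta_s=\gamma_1+\dots+\gamma_s$ and
$W_s=W_0+\langle\gamma_1,\dots,\gamma_s\rangle$. The first $s$ lines belong to
a path of length $s$, so every $W_s$ is tight. The valuation argument in the
next lemma goes back to Bieri and Groves \cite{BG}.

\begin{lemma}\label{lem:smooth}
Let $\cM$ be a component of $\cM(\beta)$ containing a path $\pi$ of length $t$.
Then $\dim\cM=\dim\pi+t-1$, the general member of $\cM$ has irreducible domain,
and $\cM$ contains an admissible family $N$ with $K(N)=K(\cM)$.
\end{lemma}

\begin{proof}
Near a general point $\xi$ of $\pi$, the path is cut out by the $t-1$ equations
of $\partial_{\beta_1},\dots,\partial_{\beta_{t-1}}$. Since
$\dim\cM\geq\dim\pi+t-1$, equality holds and none of these equations vanishes
on $\cM$.

For $s<t$ choose $D_s\perp W_0$ with $D_s\cdot\beta_s=1$ and
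$D_s\cdot\beta_j=0$ for $j\neq s$. Trivialize a multiple $mD_s$ near $z(\xi)$
and $y(\xi)$. By \eqref{eq:LP} we get a rational function $\tau_s$ on the
normalization of $\cM$ whose divisor is $m\Delta_{D_s}$ over a neighborhood of
$(z(\xi),y(\xi))$. Near $\xi$ it is regular and vanishes exactly on
$\partial_{\beta_s}$. So $(z,y,\tau_1,\dots,\tau_{t-1})$ is quasi-finite at
$\xi$, and the $\tau_s$ include a transcendence basis of $\CC(\cM)$ over
$\CC(K(\cM))$. Let $f=\dim\cM-\dim K(\cM)$ be its size.

Choose a valuation $v$ of $\CC(\cM)$, trivial on $\CC(K(\cM))$, whose values on
this basis are independent over $\QQ$. Its center $N$ dominates $K(\cM)$. Each
$v(\tau_s)$ is a rational combination of the values $v(\partial_{\beta'})$ with
$N\subset\partial_{\beta'}$. There are therefore at least $f$ such $\beta'$.
Thus $p(N)\geq f+1$, and $N$ is admissible.
\end{proof}

\subsection{A distinguished basis}

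A \emph{cover} is a pair of tight subspaces $W\subset W'$ with $\dim W'/W=1$.
A divisor $D\perp W$ is \emph{positive} for the cover if it is nef on the
$W'$-leaves, with numerical dimension $\nu(D)=k-1$. Since $k\geq2$, the
divisors $D$ and $-D$ cannot both be positive.

\begin{lemma}\label{lem:sign}
Let $\pi$ be a path of length $t$.
\begin{enumerate}
\item If $D\perp W_{s-1}$ and $D\cdot\gamma_s>0$, then $D$ is positive for
$W_{s-1}\subset W_s$. It is also nef on every limit of $W_s$-leaves in the Chow
variety.
\item Let $W\subset W'$ be a cover and $U$ a tight subspace with $U\cap W'=W$.
A divisor $D\perp U$ is positive for $W\subset W'$ if and only if it is
positive for $U\subset U+W'$. If it is nef on all limits of $W'$-leaves, then
it is nef on all limits of $(U+W')$-leaves.
\item The lattice of tight subspaces of $W_t$ is distributive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $s=t$. On any fiber of $y\colon\pi\to X$, the class
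$z^*D\equiv x_{t-1}^*D$ is a positive multiple of $x_{t-1}^*(-K_X)$. The leaves
and their limits lie in the images of such fibers under $z$, which gives
nefness. The components of general fibers of $(x_{t-1},y)$ give a
$W_{t-1}$-family on $Z$, so they have dimension at most $\ell(W_{t-1})$. Hence
$\nu(D)\geq k-1$. Equality holds because $D$ is numerically trivial on the
$W_{t-1}$-leaves.

(ii) Let $Y$ be a $W'$-leaf, and let $T$ be the closure of the set of pairs
$(z,y)$ with $z\in Y$ general and $y$ on the $U$-leaf through $z$. By the
tangent space count in Lemma~\ref{lem:leaves}, the second projection maps $T$
onto a $(U+W')$-leaf. On $T$, and on all its limits, we have
$z^*D\equiv y^*D$. Both assertions follow.

(iii) The lattice is modular. By (i), (ii) and the Jordan--H\"older theorem,
every cover in it has a positive divisor. If the lattice were not distributive,
it would contain three distinct subspaces $U_1,U_2,U_3$ strictly between some
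$W$ and $W'$ with $\dim W'/W=2$. Let $D_j$ be positive for $U_j\subset W'$. On
a $W'$-leaf these are three nonzero nef classes in a plane, so after reordering
$D_3\equiv aD_1+bD_2$ there, with $a,b>0$. As $D_3$ is numerically trivial on
the $U_3$-leaves, so is $D_1$. But $D_1$ is positive for $W\subset U_3$ by (ii).
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\pi\subset\cM$ be as in Lemma~\ref{lem:smooth}, and let $1\leq s<t$. There
is a path $\pi'\subset\cM$ with $\beta'_j=\beta_j$ for $j\neq s$ and
$W'_s\neq W_s$, such that either $K(\pi')=K(\pi)$ or $W'_t\neq W_t$.
\end{lemma}

\begin{proof}
Let $N\supset\pi$ be a component of the intersection of $\cM$ with the
$\partial_{\beta_j}$ for $j\neq s,t$. Then $\pi$ is a divisor in $N$, and
$p(N)=t-1$. If $K(N)\neq K(\pi)$, then $N$ is admissible, and
$\Sp K(N)\not\subset W_t$ by Lemma~\ref{lem:max}. A $D$-degeneration for a
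suitable $D\perp W_t$ is the required path.

If $K(N)=K(\pi)$, choose $D\perp W(N)$ with $D\cdot\beta_s=1$. The divisor
$\Delta_D$ has degree zero on the general fibers of $N\to K(N)$, and it has a
horizontal component $\pi$ with positive coefficient. So it has a horizontal
component $\pi'$ with negative coefficient. This is a path with
$K(\pi')=K(\pi)$ and $D\cdot\gamma'_s<0<D\cdot\gamma_s$. Hence $W'_s\neq W_s$
by Lemma~\ref{lem:sign}(i).
\end{proof}

An \emph{index} of a path is a tight subspace $a\subset W_t$ with $r(a)=1$. Let
$I(\pi)$ be the set of indices, and put $W_J=W_0+\sum_{a\in J}a$ for
$J\subset I(\pi)$. Choose a generator $\phi_a$ of $a/W_0$ on which the positive
divisors for $W_0\subset a$ take positive values.

\begin{proposition}\label{prop:basis}
Let $\pi\subset\cM$ be as in Lemma~\ref{lem:smooth}.
\begin{enumerate}
\item The $\phi_a$, $a\in I(\pi)$, form a basis of $W_t/W_0$, and the tight
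subspaces of $W_t$ are the $W_J$. Let $h_a\perp W_0$ be divisors forming a dual
basis. On every $W_t$-leaf and every limit of such leaves, $h_a$ is nef and
$\nu(h_a)\leq k-1$. On a $W_t$-leaf, $\prod_ah_a^{k-1}\not\equiv0$.
\item We have $h_a\cdot\beta_t\geq0$. If $h_a\cdot\beta_t>0$, there is a path
$\pi'\subset\cM$ with $K(\pi')=K(\pi)$ and $a\not\subset W'_{t-1}$. If
$h_a\cdot\beta_t=0$, there is a path $\pi'\subset\cM$ with $a\notin I(\pi')$.
\end{enumerate}
\end{proposition}

\begin{proof}
A distributive lattice of length $t$ has $t$ join-irreducible elements, and
exactly one of them enters at each step of the flag $(W_s)$. Let $a$ be the one
entering at step $s<t$. After an exchange at $s$ we have
$W_s\cap W'_s=W_{s-1}$, so $a$ enters later or not at all.

Let $U$ be the smallest tight subspace containing $\beta_t$, and suppose that
$a\subset U$. If $W'_t\neq W_t$, then $W_t\cap W'_t$ is spanned by $W_0$ and
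the $\beta_j$ with $j\neq s$. This tight subspace contains $\beta_t$ but not
$a$, which is absurd. So $K(\pi')=K(\pi)$. By repeated exchanges we can thus
make $a$ enter last, keeping $K(\pi)$ and $W_t$. In particular every
join-irreducible element contained in $U$ is maximal among those of $W_t$. The
element entering last is contained in $U$, so it contains no other
join-irreducible element, and it is an index. Applying this to the truncations
of $\pi$, we see that the lattice is Boolean.

Lemma~\ref{lem:sign} shows that $h_a$ is nef on the leaves and their limits,
with $\nu(h_a)=k-1$ on the leaves. The bound on $\nu$ passes to limits. For the
product, we show by induction on $J$ that $\prod_{a\in J}h_a^{k-1}$ is
numerically nonzero on a $W_J$-leaf. Use the variety $T$ of
Lemma~\ref{lem:sign}(ii) for $W'=a$ and $U=W_{J\setminus a}$. It is fibered in
$U$-leaves over an $a$-leaf, and $h_a$ is pulled back from the base, which
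gives the inductive step.

Now $a\subset U$ if and only if $h_a\cdot\beta_t\neq0$. In that case we make
$a$ enter last, and then $h_a\cdot\beta_t=h_a\cdot\gamma'_t>0$. Otherwise $a$
can never enter last, so repeated exchanges remove it.
\end{proof}

We put $\supp\beta_t=\{a:h_a\cdot\beta_t>0\}$. This is the set of indices
contained in $U$, so it depends only on the class $\beta_t$. In particular
every partial sum of an admissible family has a support.

\subsection{The supports are bounded}

\begin{lemma}\label{lem:rigid}
The family $N$ of Lemma~\ref{lem:smooth} satisfies
$W(N)\subset W_{\supp\beta}$.
\end{lemma}

\begin{proof}
For an admissible $N'\subset\cM$, let $F(N')$ be the union of the supports of
its partial sums. Since $N'$ contains a path, $|F(N')|\leq t$. By
Proposition~\ref{prop:basis}(ii), it suffices to show that
$F(N)\subset I:=I(\pi)$ for every path $\pi\subset\cM$.

Suppose that this fails for $\pi$. Let $\Gamma\subset K(\pi)\subset K(N)$ be a
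backward fiber, so that $y$ is constant on $\Gamma$ and $z(\Gamma)$ is a
$W_I$-leaf. With $J=I\setminus F(N)$ we have
\begin{equation}\label{eq:inv}
 \Gamma\subset K(N),\quad J\subset I\setminus F(N),\quad |J|>t-|F(N)|,\quad
 \prod_{a\in J}z^*h_a\not\equiv0\text{ on }\Gamma .
\end{equation}
Pick $a\in J$, and choose $D\perp W_{F(N)}$ agreeing with $h_a$ on $W_I$. This
is possible because $W_{F(N)}\cap W_I=W_{F(N)\cap I}$. By
Lemma~\ref{lem:degen}, there are a $D$-degeneration $N'$ and a subvariety
$\Gamma'\subset\Gamma\cap K(N')$ on which $\prod_{J\setminus a}z^*h_b$ is
numerically nonzero. Some $b\in F(N')$ has $D\cdot\phi_b\neq0$, and this $b$
lies neither in $F(N)$ nor in $J\setminus a$. Hence
$J'=J\setminus(\{a\}\cup F(N'))$ satisfies
$|J'|\geq|J|-|F(N')\setminus F(N)|$. So \eqref{eq:inv} holds for
$(N',\Gamma',J')$, and $F(N')$ is strictly larger than $F(N)$. This cannot go
on forever.
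\end{proof}

\begin{lemma}\label{lem:step}
For every path, $|\supp\beta_t\setminus\supp\beta_{t-1}|\leq k+\delta$.
\end{lemma}

\begin{proof}
We may assume $t\geq2$. Put $A=\supp\beta_{t-1}$ and $F=A\cup\supp\beta_t$.
Lemmas~\ref{lem:smooth} and~\ref{lem:rigid}, applied to the first $t-1$ lines,
give an admissible $N\subset\cM(\beta_{t-1})$ with $p(N)\leq|A|$ such that
$K(N)\times_XV$ is nonempty, where $V$ is a line correspondence of class
$\gamma_t$. Let $\Gamma$ be a component of this fiber product, with coordinates
$(z,x,y)$. Then $\dim\Gamma\geq\dim K(N)+k-1$. By Lemma~\ref{lem:paths}(i),
this inequality is preserved when we degenerate $(N,\Gamma)$.

First degenerate using only divisors that vanish on $W_F$, for as long as
possible. After $j$ steps we reach $(N',\Gamma')$ with
$\Sp(z,x)\subset W^*:=W_F+W(N')$, and $r(W^*)\geq|F|+j$.

We claim that $r(W^*)\leq t$. Degenerate further until $\Sp(z,x)\subset W(N'')$
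on $\Gamma''$, and take a path $\pi''\subset N''$. Then
$\dim\Gamma''\geq\dim K_0+(k-1)t$. The subspace $W(\pi'')+\QQ\gamma_t$ is
tight. This is clear if $\gamma_t\in W(\pi'')$, and otherwise it follows from
\eqref{eq:finite} and Lemma~\ref{lem:max}. This subspace contains
$\beta_{t-1}$, $\beta_t$ and $W(N')$. Hence it contains $W^*$, which proves the
claim.

The fibers of $(z,y)$ on $\Gamma'$ have dimension at most $k-1+\delta$, and the
image has span in $W^*$. Lemma~\ref{lem:max} therefore gives
\[
 k(t-1)-|A|-j-\delta\leq(k-1)t .
\]
As $j\leq t-|F|$, we obtain $|F|-|A|\leq k+\delta$.
\end{proof}

\begin{proposition}\label{prop:support}
For every path, $|\supp\beta_t|\leq C_0:=k\delta(k+\delta)$.
\end{proposition}

\begin{proof}
Put $K=K(\pi)$ and $Z'=\pr_2K$. Let $\Sigma$ be the set of classes of last
lines of paths $\pi'$ with $K(\pi')=K$. By Proposition~\ref{prop:basis}(ii) and
Lemma~\ref{lem:step}, it suffices to show that $|\Sigma|\leq k\delta$.

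For $\gamma\in\Sigma$, there is a line correspondence $V$ of class $\gamma$
with $Z'\subset\pr_1V$. Since $\gamma\notin W_\cov$, we have $\pr_1V\neq X$.
Thus every component of the fiber of $V$ over a point $y\in Z'$ has dimension
at least $k$, and it is a union of lines through $y$. A component of
$K\times_XV$ dominating $K$ therefore gives a correspondence that contains $K$
and has span in $W_t$. By Lemma~\ref{lem:max} it equals $K$. So the
corresponding unions of lines lie in $Z'$, and $e_{Z'}(\QQ\gamma)\geq k$.

Let $U$ be the span of $\Sigma$. By Lemma~\ref{lem:leaves},
$k\dim U\leq e_{Z'}(U)\leq(k-1)\dim U+\delta$. Hence a $U$-leaf $Y$ of $Z'$ has
dimension at most $k\delta$. For each $\gamma\in\Sigma$, it is the generically
finite image of a complete $\PP^1$-bundle with fibers of class $\gamma$. The
nonzero polynomial $D\mapsto D^{\dim Y}\cdot Y$ thus vanishes on $\gamma^\perp$.
These hyperplanes are distinct, because all $\gamma$ have the same degree. So
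$|\Sigma|\leq\dim Y$.
\end{proof}

\subsection{Chains returning to $Z$}

\begin{lemma}\label{lem:limit}
Let $W$ be tight, and let $K\subset Z\times Z$ be a correspondence with span in
$W$ such that $\pr_1K$ has bounded codimension. Then each forward fiber of $K$
lies in a limit of $W$-leaves.
\end{lemma}

\begin{proof}
Let $B$ be the closure of the set of $W$-leaves in the Chow variety. Choose a
variety of triples $(z,y,b)$ dominating $K$, where $y$ lies on the cycle $b$.
Suppose that $b$ varies on a component of the general fiber over $z$. Then the
corresponding cycles sweep out a set of dimension greater than $\ell(W)$. A
pair of points on a limit of leaves is a limit of pairs on leaves. So we obtain
a correspondence with first projection $\pr_1K$ and span in $W$ that
contradicts Lemma~\ref{lem:max}(i).
\end{proof}

\begin{lemma}\label{lem:return}
There is a constant $C$, depending only on $k,\delta,c$, such that for every
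$t$ some path $\pi$ of length $t$ has the following property. For each
$P\subset I(\pi)$ with $|P|\leq C_0$, one can mark at most $C$ of the positions
$1,\dots,t$ so that, whenever $(s,s']$ contains no marked position, some set
$J\subset I(\pi)\setminus P$ with $|J|\leq s+C$ meets $\supp\beta_j$ for all
$s<j<s'$.
\end{lemma}

\begin{proof}
In this proof $O(1)$ denotes a quantity bounded in terms of $k,\delta,c$.

\emph{Step 1: a returning family.} Start with any path of length $t$, and take
$\cM$ and $N$ from Lemma~\ref{lem:smooth}. In $\cM$ we can slide the second
marking to the first, so $K(N)$ meets $X\times Z$. Let $\Gamma$ be a component
of the intersection. It has codimension at most $c$ in $K(N)$, and this remains
true as we degenerate $(N,\Gamma)$ until $\Sp\Gamma\subset W(N)$. With
$p=p(N)$, Lemma~\ref{lem:max} then gives $kt-p-c\leq(k-1)p$, so $t-p\leq c$.
Let $\pi$ be a path in $N$, and put $I=I(\pi)$.

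Each piece of $N$ occupies an interval $(j,j']$ of positions. Its class is
$\beta_{j'}-\beta_j$, and it joins points $x_j$ and $x_{j'}$. Lift $\Gamma$ to
$N$, and let $G$ be the resulting variety of tuples $(z,x_0,\dots,y)$ of end
points of pieces. Degenerate each piece separately, using the last sentence of
Lemma~\ref{lem:degen}. This takes at most $t-p$ steps in all. Afterwards
\begin{equation}\label{eq:G}
 \dim G\geq\dim K_0+(k-1)t-c,
\end{equation}
and for each piece there is a subspace $U_{j'}\ni\beta_{j'}-\beta_j$ of
dimension at most $j'-j$ containing $\Sp(x_j,x_{j'})$.

\emph{Step 2: blocks.} Put $P'=P\cup\supp\beta_t$. Mark all positions in pieces
with $j'-j>1$; there are at most $2c$. Also mark every position $j$ with
$\gamma_j\in W_{P'}+\sum_{j'>j}U_{j'}$. Since the $\gamma_j$ are independent
modulo $W_0$, this adds at most $2C_0+2c$ marks.

Let $(s,s']$ be unmarked. Divide $(0,t]$ into $O(1)$ blocks, each an unmarked
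interval or a single marked piece, with $(s,s']$ as one of the blocks. Let
$G_j$ be the image of $G$ under $(z,x_0,\dots,x_j)$. For a block $b=(j,j']$ put
$m_b=\dim G_{j'}-\dim G_j$. By \eqref{eq:finite}, the map $x_{j'}$ is finite on
the fibers of $G_{j'}\to G_j$, so $m_b\leq(k-1)(j'-j)+\delta$. Comparing with
\eqref{eq:G}, we find that $m_b=(k-1)(j'-j)+O(1)$ for every block, and that
$G_0$ has codimension $O(1)$ in $K_0$. Thus $z(G)$ has bounded codimension. Let
$T$ be a component of a general fiber of $G\to G_s$. By Lemma~\ref{lem:limit},
$y(T)$ lies in a limit of $W_I$-leaves. So the classes $y^*h_a$ are nef on $T$,
each with $\nu\leq k-1$, and
\[
 y^*D\equiv\sum_{a\in I}(D\cdot\phi_a)\,y^*h_a\quad\text{on $T$, for all }
 D\perp W_0 .
\]

\emph{Step 3: numerical dimensions.} For an unmarked block $b=(j,j']$, choose
$D_b$ vanishing on $W_{P'}+\sum_{j''>j'}U_{j''}$ and taking the value $k$ on
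each line of the block. Then $y^*D_b\equiv x_{j'}^*D_b$ on $G$. For a marked
block put $D_b=-K_X$. In both cases $x_{j'}^*D_b$ is ample on the fibers of
$G_{j'}\to G_j$. The product of the classes $(x_{j'}^*D_b)^{m_b}$, over all
blocks after $s$, therefore has positive degree on $T$. Hence some monomial of
degree $(k-1)(t-s)-O(1)$ in the $y^*h_a$ is numerically nonzero on $T$, and
\begin{equation}\label{eq:nu}
 \nu\Bigl(\sum_{a\in I}y^*h_a\Bigr)\geq(k-1)(t-s)-O(1).
\end{equation}
Let $D$ be the divisor chosen for the block $(s,s']$. Since $x_s$ is constant
on $T$, the class $y^*D$ is nef there. Put $J=\{a:D\cdot\phi_a<0\}$. Then
$M\sum_{a\notin J}y^*h_a-\sum_{a\in J}y^*h_a$ is nef for $M\gg0$. So the left
side of \eqref{eq:nu} is at most $(k-1)(t-|J|)$, and $|J|\leq s+O(1)$. The set
$J$ is disjoint from $P'$, and $D\cdot\beta_t=0$. For $s<j<s'$ we get
$D\cdot\beta_j=-k(s'-j)<0$. As $\beta_j$ has nonnegative coordinates, its
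support meets $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
For each $t$, take the path of Lemma~\ref{lem:return} and number its indices in
the order in which they enter the flag $(W_j)$. Then $A_j=\supp\beta_j$
satisfies $j\in A_j\subset\{1,\dots,j\}$ and $|A_j|\leq C_0$. By a diagonal
argument, there is an infinite sequence $A_1,A_2,\dots$ each of whose initial
segments occurs for arbitrarily large $t$. By the infinite sunflower lemma,
there are an infinite set $S$ and a set $P$ such that $A_j\cap A_{j'}=P$ for
all distinct $j,j'\in S$.

Choose $s_0<s_1<\dots<s_{C+1}$ so that each open interval $(s_l,s_{l+1})$
contains more than $s_l+C$ elements of $S$. Take a path realizing
$A_1,\dots,A_{s_{C+1}}$. One of the intervals $(s_l,s_{l+1}]$ is unmarked. So a
set of at most $s_l+C$ indices meets more than $s_l+C$ of the pairwise disjoint
sets $A_j\setminus P$, $j\in S$. This is a contradiction.
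\end{proof}

\section{The splitting}\label{sec:splitting}

We now turn covering lines into direct factors. We use three known results.

\begin{quote}
\textbf{Degenerations of projective space
\cite[Proposition 3.1]{HN}, \cite[Theorem 12]{Husks}.}
\emph{Let $f$ be an equidimensional projective fibration of normal varieties
with general fiber $\PP^{k-1}$. Suppose that a relatively ample divisor has
degree $k$ on the lines of a general fiber, and degree at least $k$ on all
rational curves in fibers. Then $f$ is a smooth $\PP^{k-1}$-fibration.}
\end{quote}
Indeed, by the first reference all fibers are generically reduced with
normalization $\PP^{k-1}$. By the second, $f$ then has a simultaneous
normalization, which must be $f$ itself.

\begin{quote}
\textbf{Birkar's boundedness theorem \cite[Corollary 1.2]{Birkar}.}
\emph{Fix $\epsilon>0$. The projective varieties $B$ of a given dimension that
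admit an $\epsilon$-lc pair $(B,\Delta)$ with $\Delta$ big and
$K_B+\Delta\sim_\QQ0$ form a bounded family.}
\end{quote}

\begin{quote}
\textbf{The flatness criterion \cite[Theorem 1.20]{GKP}.}
\emph{Let $B$ be a terminal projective variety of dimension $b\geq2$, with an
ample divisor $H$. A reflexive $H$-semistable sheaf with $c_1=0$ and
$c_2\cdot H^{b-2}=0$ becomes locally free and flat on a finite cover that is
\'etale in codimension one.}
\end{quote}

We also recall an elementary fact. Let $E_j$ be bundles of rank $k$ on a smooth
curve, and $\xi_j$ the relative anticanonical class of $\PP(E_j)$. If $D$ is a
divisor on the curve such that $D+\sum\xi_j$ is nef on the fiber product, then
\begin{equation}\label{eq:slope}
 \deg D\geq\sum_jk\bigl(\mu(E_j)-\mu_{\min}(E_j)\bigr).
\end{equation}
Each summand is nonnegative, and it is at least $1/k$ if $E_j$ is not
semistable. In particular, for a smooth $\PP^{k-1}$-fibration over any
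projective base, if $D+\xi$ is nef or ample, then so is $D$.

\begin{lemma}\label{lem:product}
Let $f\colon\cX\to B$ be an equidimensional morphism of normal projective
varieties with general fiber $(\PP^{k-1})^m$. Suppose that the classes
$\gamma_1,\dots,\gamma_m$ of lines in the factors are numerically independent
on $\cX$. Let $L$ be an $f$-ample Cartier divisor with $L\cdot\gamma_j=k$, and
of degree at least $k$ on every rational curve in a fiber. Then $\cX$ is a
fiber product of $m$ smooth $\PP^{k-1}$-fibrations over $B$.
\end{lemma}

\begin{proof}
Let $\mathcal U_j\to B_j$ be the normalized Chow family of the $j$th factors of
the general fibers. It is a smooth $\PP^{k-1}$-fibration by the first result
above. The birational morphism $\mathcal U_1\to\cX$ is finite. Otherwise a
curve of members through one point sweeps out a $k$-dimensional subvariety of a
fiber of $f$, with all curve classes proportional to $\gamma_1$. Sweeping it
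successively by the members of $\mathcal U_2,\dots,\mathcal U_m$ raises the
dimension by at least $k-1$ each time, since the classes are independent, as
in \eqref{eq:finite}. This contradicts equidimensionality.

Thus $\cX=\mathcal U_1$, and $L+K_{\cX/B_1}$ is the pullback of a divisor $L_1$
on $B_1$, which is ample over $B$ by \eqref{eq:slope}. A projective bundle over
$\PP^1$ has a section of nonpositive relative anticanonical degree. So $L_1$
has degree at least $k$ on the rational curves in the fibers of $B_1\to B$. By
induction, $f$ is a tower of smooth $\PP^{k-1}$-fibrations. Its fibers are Fano,
with anticanonical class $L$, Picard number $m$ and pseudoindex at least $k$.
They are all isomorphic to $(\PP^{k-1})^m$ by Theorem~\ref{thm:GM}. The
monodromy fixes each $\gamma_j$, which gives the fiber product.
\end{proof}

\begin{proposition}\label{prop:split}
If $n$ is sufficiently large in terms of $k$ and $\delta$, then $\PP^{k-1}$ is
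a direct factor of $X$.
\end{proposition}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $k$ and $\delta$.

\emph{Step 1: a fibration.} Choose a basis $(\gamma_j)$ of $W_\cov$ consisting
of classes of covering families of lines. The function
$\epsilon(J)=e_X(\langle\gamma_j\rangle_{j\in J})-(k-1)|J|$ is supermodular by
\eqref{eq:super}, and takes values in $[0,\delta]$. Let $J$ be maximal with
$\epsilon(J)=0$. Adding any other element raises $\epsilon$, so there are at
most $\delta$ other elements. Put $m=|J|$. By Theorem~\ref{thm:cov}, the number
$b=n-m(k-1)$ is bounded.

Consider the rational-chain quotient by the families in $J$
\cite[IV.4.16]{Kollar}. Its general fibers are smooth Fano varieties of
pseudoindex at least $k$ and Picard number at least $m$. They have dimension at
most $m(k-1)$, because $\epsilon(J)=0$. So they are isomorphic to
$(\PP^{k-1})^m$ by Theorem~\ref{thm:GM}. Let $B$ be a resolution of the closure
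of the set of these fibers in the Chow variety, and let $f\colon\cX\to B$ be the
normalized universal family. The birational morphism $g\colon\cX\to X$ is
finite on the fibers of $f$, and is an isomorphism near a general one.
Lemma~\ref{lem:product} with $L=-g^*K_X$ gives
\[
 \cX=P_1\times_B\dots\times_BP_m ,
\]
where the $P_j\to B$ are smooth $\PP^{k-1}$-fibrations.

\emph{Step 2: the base.} The exceptional locus of $g$ is the support of
$K_{\cX}-g^*K_X=f^*E$, for an effective divisor $E$ on $B$ of Iitaka dimension
zero. With $\xi_j=-K_{P_j/B}$ and $A=E-K_B$, we have
\[
 L=f^*A+\xi_1+\dots+\xi_m .
\]
By \eqref{eq:slope}, this class remains nef when any of the $\xi_j$ are
omitted. It becomes ample after subtracting a small effective exceptional
divisor, which is a pullback from $B$. Hence $A$ is nef and big.

We now argue as in \cite{HJ}. Choose $\Delta\sim_\QQ A$ with coefficients at
most $1/2$ such that $(B,\Delta)$ is terminal. Since $K_B+\Delta\sim_\QQ E$,
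the minimal model program \cite{BCHM} gives a birational contraction
$B\dashrightarrow\bar B$ that contracts exactly the components of $E$. The pair
$(\bar B,\bar\Delta)$ is $\QQ$-factorial and terminal, and
$K_{\bar B}+\bar\Delta\sim_\QQ0$. By Birkar's theorem, $\bar B$ has a very
ample divisor $H$ with $H^b$ bounded.

Let $B^\circ\subset B\setminus E$ be the open set on which this contraction is
an isomorphism. Its complement in $\bar B$ has codimension at least two, and so
does the complement of $f^{-1}B^\circ$ in $X$. Since $X$ is simply connected,
so is $B^\circ$. We pull everything back to a common resolution of $B$ and
$\bar B$. There is nothing to prove if $b=0$. For $b\geq1$, adjunction on a
curve section gives
$A\cdot H^{b-1}=-K_{\bar B}\cdot H^{b-1}\leq(b+1)H^b$. For $b\geq2$, the Hodge
index theorem then bounds $A^2\cdot H^{b-2}$.

\emph{Step 3: a trivial factor.} Let $\cA_j$ be the direct image of the
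relative tangent bundle of $P_j$. It is a bundle of Lie algebras
$\mathfrak{pgl}_k$ with $c_1=0$. Let $\bar\cA_j$ be its reflexive extension
from $B^\circ$ to $\bar B$. By \eqref{eq:slope}, all but at most
$kA\cdot H^{b-1}$ of the $\cA_j$ are semistable on a general curve section of
$\bar B$. Let $J'$ be the set of these $j$. If $b=1$, then $B=\PP^1$ and
$\cA_j$ is trivial for $j\in J'$.

Suppose that $b\geq2$. Let $\bar S\subset\bar B$ be a general surface section,
which is smooth, and let $S$ be its preimage in the resolution. For $j\in J'$
we have
\[
 0\leq c_2(\bar\cA_j|_{\bar S})\leq c_2(\cA_j|_S).
\]
The first inequality is Bogomolov's. The second follows from Riemann--Roch,
since $\chi(\cA_j|_S)\leq\chi(\bar\cA_j|_{\bar S})$. Over $S$, the direct image
of $\exp\xi_j$ is
\[
 \frac{k^{k-1}}{(k-1)!}\Bigl(1-\frac{c_2(\cA_j)}{2(k+1)}\Bigr).
\]
The nef class $A+\sum_{J'}\xi_j$ has nonnegative top self-intersection on the
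fiber product of the $P_j$, $j\in J'$, over $S$. This says that
\[
 \sum_{j\in J'}c_2(\cA_j|_S)\leq(k+1)\,A^2\cdot H^{b-2}.
\]
The summands are nonnegative integers, so one of them vanishes when $m$ is
large. By the flatness criterion and the simple connectedness of $B^\circ$, the
corresponding $\cA_j$ is trivial on $B^\circ$.

In either case we have found a $j$ with $\cA_j$ trivial on $B^\circ$. Regular
functions on $B^\circ$ are constant, so $\cA_j$ is trivial there as a bundle of
Lie algebras. Hence $P_j|_{B^\circ}\simeq\PP^{k-1}\times B^\circ$, and
$f^{-1}B^\circ\simeq\PP^{k-1}\times X^\circ$ for a smooth variety $X^\circ$.
The anticanonical ring of $X$ is then the Segre product of those of $\PP^{k-1}$
and $X^\circ$. Taking $\operatorname{Proj}$ gives $X\simeq\PP^{k-1}\times X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let $k$ and $\delta$ be as in the theorem. Choose $n_0\geq k\delta$ such
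that Proposition~\ref{prop:split} applies whenever $n>n_0$, the pseudoindex is
$k$ and the defect is at most $\delta$. If $\iota_X>k$, then
Theorem~\ref{thm:GM} gives $k\rho_X\leq n\leq(k-1)\rho_X+\delta$, so
$n\leq k\delta$. Thus for $n>n_0$ we have $\iota_X=k$, and
$X\simeq\PP^{k-1}\times X'$. The variety $X'$ is a point or satisfies the same
hypotheses as $X$. Induction on $n$ completes the proof.
\end{proof}

\subsection*{AI disclosure}
This paper was written by an AI system. Its proofs have not been refereed or
checked by a proof assistant.

\end{document}
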